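\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\tilde{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
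\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Torelli theorem for cyclic triple coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \'etale cyclic triple covering of a complex curve is determined by its polarized Prym variety whenever the curve has a simple Jacobian and its Clifford index exceeds an absolute constant. For trigonal curves the conclusion fails. It follows that, in the $(3g-3)$-dimensional moduli space of these coverings, the locus where the Prym map is not injective has dimension $2g+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\tC\ra C$ be a connected \'etale cyclic covering of degree $n$ of a smooth complex projective curve of genus $g\geq 2$, and let $\sigma$ generate its group. The Prym variety $P=\im(1-\sigma)$ inherits a polarization $\Xi$ from $J\tC$. Its dimension $p$ and the type $D$ of $\Xi$ depend only on $g$ and $n$, so one obtains the Prym map
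$$
Pr:\cR_g[n]\lra\cA_{p,D}.
$$
We do not regard the generator $\sigma$ as part of the covering. For $n=2$ and $g\geq7$ this map is generically injective (see \cite{fs}, \cite{k}). It is not injective over tetragonal curves, and Donagi raised the problem of locating all failures of injectivity (see \cite{d}).

For arbitrary $n$, Lange and Ortega computed the differential of $Pr$ and proved generic finiteness for $g\geq7$ (see \cite{lo}). Bor\'owka and Shatsila recently proved generic injectivity in the same range (see \cite{bs}). Coverings of hyperelliptic curves are treated in \cite{bnos} and \cite{sh}, and triple coverings in genus $4$ in \cite{fa}.

This paper takes up Donagi's problem for $n=3$. We show that there is an absolute constant $\kappa_0$ with the following property: \emph{if $JC$ is simple and $\Cliff(C)\geq\kappa_0$, then every \'etale cyclic triple covering of $C$ is the only point of its fibre under the Prym map} (see Theorem \ref{torelli}). Nothing is assumed about the competing covering. Over trigonal curves, on the other hand, an analogue of the tetragonal construction produces different coverings with the same Prym variety (see Proposition \ref{trig}). Hence \emph{the locus of non-injectivity has dimension at least $2g+1$ and at most $2g+2\kappa_0-1$} (see Corollary \ref{dim}). Its codimension is therefore $g-O(1)$, whereas generic injectivity says only that it is positive. We do not prove that trigonal curves account for all failures.

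The model for the proof is the base locus of second order theta functions of multiplicity $4$ at the origin of a Jacobian. It was introduced by van Geemen and van der Geer \cite{gg} and computed by Welters \cite{w}, who determined the translates of the theta divisor containing $W^1_{g-1}$. We consider the sections of $\Xi$ itself of multiplicity at least $4$ at the origin. Their base locus contains the curve of points $2x-\sigma x-\sigma^2x$. Conversely, if $L$ is a base point, the theta divisor of the rank $3$ bundle $f_*L$ contains $W^1_{g-1}$. Most of the work goes into classifying these bundles (see Theorem \ref{welters}).

Section 2 contains estimates for pencils of degree close to $g$. In Section 3 we introduce the base locus. Section 4 studies subbundles of $f_*L$, and Section 5 gives the classification. The Prym map is the subject of Section 6.

\section{Pencils of large degree}

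Let $K$ be the canonical bundle of $C$ and $\kappa=\Cliff(C)$. We often write line bundles additively.

The following convention applies in Sections 2, 4 and 5. A number is \emph{bounded}, or $O(1)$, if its absolute value is at most a constant independent of $g$, of $C$ and of the bundles considered. A bundle or an effective divisor is bounded if its degree is. The constants in a conclusion may depend on those in the hypotheses, and $\kappa$ is assumed to exceed a suitable constant of the same kind. Only finitely many such constants occur in the proof of Theorem \ref{welters}.

We have $g>\kappa$, and every pencil on $C$ or on a covering of $C$ has degree $>\kappa$. In particular, linearly equivalent bounded effective divisors on $C$ or $\tC$ are equal.

We use repeatedly a standard fact of deformation theory. Let $\cG$ be a vector bundle and $N$ a smooth point of an irreducible subvariety $Y\subset\Pic(C)$ at which $h^0(\cG\otimes N)$ takes its generic value on $Y$. Then
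\begin{equation}\label{conormal}
\big\langle H^0(\cG\otimes N),\,H^0(\cG^*\otimes K\otimes N^{-1})\big\rangle\subset (T_NY)^{\perp}\subset H^0(K).
\end{equation}
The \emph{span} of a set of sections of $\cG\otimes N$ is the smallest subbundle of $\cG$ containing them.

The first two lemmas are estimates in the style of Martens (see \cite[Chapter IV]{acgh}) and of Raynaud (see \cite{r}).

\begin{lem}\label{martens}
$\dim G^1_d\leq\max\{2d-g-1,\ d-\kappa/2\}$.
\end{lem}

\begin{proof}
Near a base point free pencil in $|A|$ of degree $e$, the variety $G^1_e$ has dimension at most $h^0(2A)-3$. This is at most $2e-g-1$ if $h^1(2A)\leq1$, and at most $e-2-\kappa/2$ otherwise. Base points add $d-e$ parameters.
\end{proof}

\begin{lem}\label{raynaud}
Let $\cG$ have rank $\leq3$, with all subbundles of slope $\leq\mu$. The line bundles of degree $-j$ admitting a nonzero map to $\cG$ form a set of dimension at most $j+\mu+3$.
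\end{lem}

\begin{proof}
Suppose the set has a component of dimension $t$. Subtracting a general point of $C$ raises the dimension of any proper subvariety of a Picard variety. Hence $h^0(\cG\otimes N)>0$ for all $N$ of degree $n=j+g-t$.

Let $\cG_N$ be the span of $H^0(\cG\otimes N)$ for general $N$. Its rank is the same in two consecutive degrees $m$, $m+1$ with $n\leq m\leq n+2$. In degree $m$ we get $\cG_N=\cG_{N+x}=\cG_{N+x-x'}$ for general $N,x,x'$. So $\cG_N=\cG'$ is independent of $N$. Now \eqref{conormal}, applied to $\cG'$ and $Y=\Pic^m(C)$, gives $h^1(\cG'\otimes N)=0$. Thus $\chi(\cG'\otimes N)>0$ and $\mu+m>g-1$.
\end{proof}

\begin{prop}\label{subpencil}
Let $\cG$ be as in Lemma \ref{raynaud}, with $\mu$ bounded. Let $M$ be a general point of an irreducible subvariety of bounded codimension in $\Pic^m(C)$, where $m=g+O(1)$. Then every invertible subsheaf $\ell\subset\cG$ with $h^0(\ell+M)\geq2$ is bounded.
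\end{prop}

\begin{proof}
By the two lemmas, those $M$ which admit such an $\ell$ of degree $-j$ form a set of dimension at most
$$
\max\{2m-g-1-j,\ m-\kappa/2\}+\mu+3 .
$$
For large $j$ and $\kappa$ this is less than the dimension of the subvariety.
\end{proof}

For $\delta\geq0$ put $G_\delta=G^1_{g-1-\delta}$. Normalize the Poincar\'e bundle $\cP$ to be trivial over a point $p_0\in C$. Let $\cS$ be the tautological rank $2$ bundle on $G_\delta$, let $h=c_1(\cS^*)$, and let $\theta$ be the pull-back of the theta class.

\begin{prop}\label{G}
Let $\delta$ be bounded.

{\em (1)} $G_\delta$ is irreducible and locally factorial of dimension $\rho=g-2\delta-4$. Its general point is a complete base point free pencil $|A|$ with $h^0(K-2A)=0$.

{\em (2)} Every rational map $G_\delta\dashrightarrow\Pic(C)$ has the form $A\mapsto\beta(A-A_0)+B_0$ with $\beta\in\End(JC)$ and $A_0,B_0$ fixed.

{\em (3)} $H^2(G_\delta,\QQ)=H^2(JC,\QQ)\oplus\QQ h$, and $h\theta^{\rho-1}=\frac{2}{\delta+4}\,\theta^\rho>0$.
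\end{prop}

\begin{proof}
Write a pencil as $A+B$, with moving part $A$ of degree $e$ and base divisor $B$. The kernel of its Petri map is $H^0(K-2A-B)$. We estimate the locus where this is nonzero. If $k=h^0(K-2A)\geq2$, we have at most
$$
h^0(2A)-3+(k-1)\leq g-3-\kappa
$$
parameters. If $k=1$, there are finitely many choices of $B$. With $t=2g-2-2e$, there are at most $g-3-t$ parameters by the proof of Lemma \ref{martens}. There are also at most $t+2h^0(A)-4\leq t+g-3-\kappa$, because $K-2A$ is effective of degree $t$.

So the Petri map is injective outside a set of dimension $\leq g-\kappa/2$. All components of $G_\delta$ have dimension $\geq\rho$. Hence $G_\delta$ is a local complete intersection of dimension $\rho$ which is regular in codimension $3$. By Grothendieck's theorem \cite[XI, 3.14]{sga}, $G_\delta$ and $C\times G_\delta$ are locally factorial.

The variety $G_\delta$ is a zero locus in a Grassmann bundle over $\Pic(C)$. By the Lefschetz theorem of Fulton and Lazarsfeld, restriction from this bundle is an isomorphism on integral cohomology in degrees $<\rho$ (see \cite[\S\S1--2]{fl}, \cite{de}). So $G_\delta$ is connected, hence irreducible, and $H^2$ is as stated. Since $\dim W^1_{g-1-\delta}\geq\rho$ and $\dim(C\times G_{\delta+1})=\rho-1$, we get (1).

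A rational map as in (2) is given by a line bundle, which extends over $C\times G_\delta$. It is therefore a morphism. As $G_\delta$ is normal and $H^1(G_\delta,\ZZ)=H^1(JC,\ZZ)$, this morphism factors through $\Pic^{g-1-\delta}(C)$. This gives (2).

Finally, by the determinantal formula (see \cite[Chapters II and VII]{acgh}), the classes $1$ and $h$ push forward to the Schur determinants $\Delta_{\delta+2,\delta+2}(e^\theta)$ and $\Delta_{\delta+3,\delta+2}(e^\theta)$. Here $\Delta_{a,b}(e^\theta)=\frac{a-b+1}{(a+1)!\,b!}\theta^{a+b}$, which gives the last assertion.
\end{proof}

In the situation of (2) we say that the line bundle \emph{moves by} $\beta$. If $JC$ is simple and $\beta\neq0$, then $\beta$ is an isogeny, so the line bundle sweeps out a subvariety of codimension $2\delta+4$. If it is moreover effective, its degree is at least $g-O(1)$.

From now on $A$ denotes a general point of $G_\delta$ and
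$$
M=K-A,\qquad \deg M=g-1+\delta,\qquad h^0(M)=\delta+2.
$$
The conormal space of $W^1_{g-1-\delta}$ at $A$ is $H^0(A)\otimes H^0(M)\subset H^0(K)$. For $\delta\geq1$ and general $x\in C$, the variety $W^1_{g-\delta}$ is smooth at $A+x$, with conormal space $H^0(A)\otimes H^0(M-x)$.

\begin{cor}\label{h0}
For a fixed bounded line bundle $\ell$ and bounded $\delta$, we have $h^0(\ell+A)\leq\max\{1,\deg\ell+2\}$.
\end{cor}

\begin{proof}
If $h^0(\ell+A)=c\geq2$, the pencils in the systems $|\ell+A|$ depend on $\rho+2(c-2)$ parameters. By Lemma \ref{martens} this is at most $\rho+2\deg\ell+1$.
\end{proof}

\section{Theta functions of the Prym variety}

In this section $f:\tC\ra C$ is any connected \'etale cyclic triple covering with $g\geq2$. We write $f_*\cO_{\tC}=\cO_C\oplus\eta\oplus\eta^2$ and $J_0=f^*JC=\Ker(1-\sigma)$. The subvarieties $P$ and $J_0$ of $J\tC$ are complementary, and the kernel $K(\Xi)$ of the polarization is $P\cap J_0$ (see \cite[12.1]{bl}).

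For $N\in\Pic^{g-1}(C)$ consider the theta divisor
$$
\{L\in J\tC\mid h^0(L\otimes f^*N)>0\}.
$$
Since $P$ and $J_0$ are orthogonal, its line bundle restricts to a line bundle $\cL$ on $P$ which does not depend on $N$. This bundle represents $\Xi$, and it is symmetric and $\sigma$-invariant. Let $\theta_N\in H^0(P,\cL)$ be the restriction of an equation of the divisor. The linear span of the $\theta_N$ is nonzero, and it is invariant under the theta group because $K(\Xi)\subset J_0$. So the $\theta_N$ generate $H^0(P,\cL)$.

The first part of the next lemma follows the argument of \cite[Proposition 2.1]{bnos} and \cite{bs}.

\begin{lem}\label{intrinsic}
Let $u:(P',\Xi')\ra(P,\Xi)$ be an isomorphism between the Prym varieties of two such coverings. Then $u\sigma'=\sigma^{\pm1}u$ and $u^*\cL\simeq\cL'$.
\end{lem}

\begin{proof}
The polarized automorphism $u\sigma'u^{-1}$ has order $3$ and is trivial on $K(\Xi)$. It therefore extends, by the identity on $J_0$, to a polarized automorphism of $J\tC$. Its order being odd, it comes from an automorphism of $\tC$ by Torelli's theorem. The latter fixes the differentials pulled back from $C$. Hence it fixes their ratios $t$ and the functions $dt/\omega$, which generate $\CC(C)$. So it is $\sigma^{\pm1}$.

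Now $u^*\cL-\cL'$ is a $\sigma'$-invariant $2$-torsion point of the dual of $P'$. It is also killed by $3$, since $1+\sigma'+\sigma'^2=0$ there. So it is trivial.
\end{proof}

Let $B(f)\subset P$ be the set of common zeros of the sections of $\cL$ of multiplicity $\geq4$ at the origin. By Lemma \ref{intrinsic} it depends only on $(P,\Xi)$.

\begin{lem}\label{upper}
If $L\in B(f)$, then $h^0(f_*L\otimes N)>0$ for all $N\in W^1_{g-1}(C)$.
\end{lem}

\begin{proof}
We have to show that $\theta_N$ has multiplicity $\geq4$ at $0$. Put $a=h^0(N)\geq2$ and $b=h^0(f^*N)$. Near $0$ the theta divisor is the determinant of a $b\times b$ matrix vanishing at $0$, whose linear part is the Petri map of $f^*N$. The products $H^0(N)\cdot H^0(K-N)$ are invariant differentials, so they vanish on the tangent space of $P$. Thus an $a\times a$ block has order $\geq2$ along $P$. Each term of the determinant has at least $2a-b$ factors from this block, so its order is at least $2a$.
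\end{proof}

\begin{prop}\label{lower}
For every $p\in\tC$, the point $\cO_{\tC}(2p-\sigma p-\sigma^2p)$ lies in $B(f)$.
\end{prop}

\begin{proof}
Let $V=V^+\oplus V^-$ be the decomposition of the tangent space of $J\tC$ corresponding to $J_0$ and $P$, and let $H$ be the hermitian form of the polarization. Let $\vartheta$ be the canonical theta function (see \cite[Chapter 3]{bl}) of the divisor above, with $N$ a theta characteristic of $C$. For $w\in V^+$ put
$$
\vartheta_w(z)=e^{-\pi H(z,w)}\vartheta(z+w).
$$
The restrictions of these functions to $V^-$ are the sections $\theta_N$.

We work on the universal covering of $C$ and write $x-y\in V$ for the abelian integral. Lift $p$ to this covering and $\sigma$ to a deck transformation $\gamma$. Then $\lambda=2p-\gamma p-\gamma^{-1}p$ lies in $V^-$. For general $w$ we have $\vartheta_w(0)\neq0$, and we consider
$$
S(x,y)=\frac{\vartheta_w(x-y)}{\vartheta_w(0)\,\mathsf E(x,y)}.
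$$
Here $\mathsf E$ is the prime form, multiplied by the exponential of the quadratic form which relates $\vartheta$ to Riemann's theta function. It does not depend on $w$. Fay's identity \cite[Chapter II]{fay} is unaffected by this normalization and reads
\begin{equation}\label{fay}
\vartheta_w(0)\det\big(S(x_i,y_j)\big)_{i,j=1,2}=\frac{\mathsf E(x_1,x_2)\mathsf E(y_2,y_1)}{\prod_{i,j}\mathsf E(x_i,y_j)}\,\vartheta_w(x_1+x_2-y_1-y_2).
\end{equation}
The kernel $S$ is the Szeg\H o kernel, in the flat unitary trivialization, of a line bundle pulled back from $C$. By its uniqueness, $S(\gamma x,\gamma y)=S(x,y)$ in a local coordinate coming from $C$.

For $x,y,x',y'$ near $p$ put $S_0(x,y)=S(x,y)-\frac1{x-y}$ and
$$
\Phi=\vartheta_w(0)\big[S_0(x,y)S_0(x',y')-S(x,\gamma y')S(\gamma x',y)\big].
$$
This function is holomorphic. By \eqref{fay}, the product $(x-y)(x'-y')\Phi$ is a combination of
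$$
\vartheta_w(x-y+\gamma x'-\gamma y'),\quad\vartheta_w(x-y),\quad\vartheta_w(x'-y'),\quad\vartheta_w(0)
$$
with holomorphic coefficients independent of $w$. Compare the Taylor terms of degree $3$ at $(p,p,p,p)$. We see that the first derivatives of $\Phi$ there are values at $0$ of constant differential operators of order $\leq3$, independent of $w$, applied to $\vartheta_w$.

On the other hand, at $(p,p,p,p)$,
$$
(\partial_{x'}-\partial_x)\Phi=\vartheta_w(0)\big[\partial_1S(p,\gamma p)S(p,\gamma^{-1}p)-S(p,\gamma p)\,\partial_1S(p,\gamma^{-1}p)\big].
$$
By \eqref{fay} again, and because $p,\sigma p,\sigma^2p$ are distinct in $\tC$, this is $\vartheta_w(\lambda)$ times a nonzero constant independent of $w$. Hence $\vartheta_w(\lambda)=(\mathcal D\vartheta_w)(0)$ for all $w\in V^+$, with a constant operator $\mathcal D$ of order $\leq3$ on $V$.

It remains to remove the derivatives along $V^+$. Write $\mathcal D=\sum_I\partial^I\mathcal D_I$, with $\partial^I$ monomials in the derivatives along $V^+$ and $\mathcal D_I$ operators along $V^-$. The identity becomes
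$$
\vartheta(w+\lambda)=\sum_I\big((\partial-\xi)^I\mathcal D_I\vartheta\big)(w)\qquad\text{for }\xi=\pi H(\cdot,w)|_{V^+}.
$$
Both sides are holomorphic in $(w,\xi)$, and $w\mapsto\xi$ is an antilinear isomorphism. So the identity holds for independent $w$ and $\xi$. Taking leading terms in $\xi$ repeatedly shows that $\mathcal D_I\vartheta$ vanishes on $V^+$ for $I\neq0$. Therefore $s(\lambda)=(\mathcal D_0s)(0)$ for all $s=\theta_N$, and so for all $s\in H^0(P,\cL)$.
\end{proof}

\section{Subbundles of the direct image}

In this section and the next, $JC$ is simple and the convention of Section 2 is in force. Fix $L\in P\setminus J_0$ and put
$$
E=f_*L .
$$
Then $E$ has rank $3$, trivial determinant and dual $f_*L^{-1}$. It is stable, since $f^*E$ is the sum of three non-isomorphic line bundles of degree $0$ permuted by $\sigma$. Taking annihilators identifies the line subbundles $\eps\subset E$ with the rank $2$ subbundles $\eps^\perp\subset E^*$, and $\det\eps^\perp=\eps$.

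\begin{lem}\label{three}
If $E$ or $E^*$ has a bounded line subbundle, then each of them has exactly three. They are generically independent and of the form $\ell$, $\ell\otimes\eta$, $\ell\otimes\eta^2$.
\end{lem}

\begin{proof}
A bounded line subbundle $\ell\subset E$ corresponds to a bounded divisor $D\in|L-f^*\ell|$ containing no fibre of $f$. For a second one $D'$ we have $D+\sigma D'\sim D'+\sigma D$, so these divisors are equal. Thus $D-D'$ is $\sigma$-invariant, which forces $D=D'$. So the bounded line subbundles are the three summands of $\ell\otimes f_*\cO_{\tC}\subset E$. The divisor $\sigma D+\sigma^2D$ gives a bounded invertible subsheaf of $E^*$, and the situation is symmetric in $L$ and $L^{-1}$.
\end{proof}

For a vector bundle $\cG$ let $c_\delta(\cG)=h^0(\cG\otimes A)$, with $A\in G_\delta$ general. All values of $\delta$ below are bounded.

\begin{lem}\label{linear}
Let $\delta\geq1$, and suppose that $H^0(\cG^*\otimes M)$ spans $\cG^*$. Then $c_\delta(\cG)\geq c_{\delta-1}(\cG)$. In case of equality,
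$$
H^0(\cG\otimes A)\subset H^0(A)\cdot\Psi,
$$
where $\Psi$ is the space of rational sections $\psi$ of $\cG$ with $\langle\psi,H^0(\cG^*\otimes M)\rangle\subset H^0(M)$.
\end{lem}

\begin{proof}
By Riemann--Roch, $h^0(\cG\otimes A(x))=c_\delta(\cG)$ for general $x$. This gives the inequality. Let $s_1,s_2$ be a basis of $H^0(A)$ and $e\in H^0(\cG\otimes A)$. By \eqref{conormal} at $A$,
$$
\langle e,w\rangle=s_1\psi_1(w)+s_2\psi_2(w)
$$
with unique linear maps $\psi_i:H^0(\cG^*\otimes M)\ra H^0(M)$. In case of equality, \eqref{conormal} applies at $A+x$ too. It shows that $\psi_i(w)$ vanishes at $x$ whenever $w$ does. So $\psi_i$ is given by a rational section of $\cG$, and $e=s_1\psi_1+s_2\psi_2$.
\end{proof}

\begin{lem}\label{line}
Let $\ell$ be a bounded line bundle, $\delta>\deg\ell$ and $c=c_\delta(\ell)>0$. Then $\ell=\cO_C(B-B')$ with $B,B'$ effective and $\deg B'\leq2-c$. In particular $c\leq2$.
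\end{lem}

\begin{proof}
As $\delta$ grows, $c_\delta(\ell)$ does not decrease, and Corollary \ref{h0} bounds it independently of $\delta$. After a bounded increase of $\delta$ we therefore have equality in Lemma \ref{linear}. Here $\Psi=H^0(\ell+B_A)$, where $B_A$ is the base divisor of $|M-\ell|$. This divisor is bounded by Proposition \ref{subpencil}. So $\Psi$ is generated by one section. Its divisor $B-B'$, with $B$ and $B'$ disjoint and bounded, is determined by $\ell$, and $B'\leq B_A$.

Increase $\delta$ once more, so that the above applies to $\ell$ and $\cO_C(B)$ simultaneously. For $\cO_C(B)$ it gives $h^0(A+B)=2$. For $\ell$ it gives $h^0(M-B+B')=h^0(M-B)$. By Riemann--Roch, $c_\delta(\ell)=2-\deg B'$.
\end{proof}

We now write
$$
c_\delta=c_\delta(E),\qquad W=H^0(E^*\otimes M),\qquad\dim W=3\delta+c_\delta .
$$
A rank $2$ subbundle $F\subset E^*$ is called \emph{large} for $A$ if $H^0(F\otimes M)$ has codimension $\leq\delta+2$ in $W$. A \emph{subpencil} of a bundle is a line subbundle with at least two sections.

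\begin{lem}\label{large}
Let $\delta\geq16$.

{\em (1)} A large subbundle containing a bounded line subbundle is bounded.

{\em (2)} Either all large subbundles are bounded, or there is exactly one, $F_A=\eps_A^\perp$, such that moreover $F_A\otimes M$ has no subpencil and $\eps_A$ moves by $0$ or by $2$.

{\em (3)} If $0\neq e\in H^0(E\otimes A)$ and $e^\perp$ is large, then $e^\perp$ is bounded.
\end{lem}

\begin{proof}
(1): A bounded line subbundle $\ell\subset F$ is one of three fixed subbundles. By Riemann--Roch and Corollary \ref{h0}, $h^0(\ell+M)\leq\delta+2$. So $(F/\ell)\otimes M$ has at least $\delta-4$ sections. Apply Proposition \ref{subpencil} to $E^*/\ell$.

(2): Two large subbundles meet in a line subbundle whose twist by $M$ has at least $\delta-4$ sections. Both are then bounded, by Proposition \ref{subpencil} and (1). So we may assume that there is only one large subbundle $F_A$, and that it contains no bounded line subbundle. Then $F_A\otimes M$ has no subpencil. Let $\eps_A$ have degree $-j$ and move by $\beta$, and suppose $\beta\neq0,2$.

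We use two facts. First, a rank $2$ bundle with $w$ sections and no subpencil has a determinant with at least $2w-3$ sections (see \cite{pr}). Second, a line bundle $R$ moving by an isogeny is either nonspecial or has $h^0(R)\leq2\delta+4$, by \eqref{conormal}.

The determinant $2M+\eps_A$ of $F_A\otimes M$ moves by $\beta-2$ and has at least $4\delta-7$ sections. Hence it is nonspecial, and $t=g-1-j$ satisfies $t\geq2\delta-7$. Since $\beta\neq0$, Lemma \ref{raynaud} gives $t\leq2\delta+6$.

Now apply \eqref{conormal} to the section of $E\otimes\eps_A^{-1}$. As $h^0(E^*\otimes K\otimes\eps_A)\geq3t+1$, the bundle $F_A\otimes K\otimes\eps_A$ has at least $3t-2\delta-3$ sections. It has no subpencil by Proposition \ref{subpencil}. Its determinant $2K+3\eps_A$ moves by $3\beta$ and has degree $g-1+3t$. Therefore
$$
6t-4\delta-9\leq\max\{3t,\ 2\delta+4\}=3t .
$$
Together with $t\geq2\delta-7$ this gives $\delta\leq15$, a contradiction.

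(3): In the second case of (2), the line bundle $A+\eps_A$ is effective and moves by $1$ or $3$. So its degree is at least $g-O(1)$, and $\eps_A$ is bounded.
\end{proof}

\begin{lem}\label{class}
Let $\delta\geq1$ and $c_\delta=0<c_{\delta-1}$. Suppose that $W$ spans a rank $2$ subbundle $\eps_A^\perp$. Then either $\eps_A$ is bounded, or it has degree $-g+O(1)$ and moves by an endomorphism different from $0$ and $2$.
\end{lem}

\begin{proof}
We have $h^0(E\otimes A(x))=1$ for general $x$, so $c_{\delta-1}=1$. Represent the derived direct image of $E\otimes\cP$ on $G_{\delta-1}$ by a map of vector bundles $d:K^0\ra K^1$. Then $c_1(K^1)-c_1(K^0)=3\theta$. The kernel of $d$ is reflexive of rank $1$, hence a line bundle $\Lambda^{-1}$, and its inclusion in $K^0$ vanishes only in codimension $\geq2$.

Evaluation at points of $C$ embeds $\Lambda^{-1}$ in a sum of numerically trivial line bundles. The same holds for the dual of the cokernel of $d$, which is the direct image of $E^*\otimes K\otimes\cP^{-1}$. Hence $c_1(\Lambda)$ and $3\theta-c_1(\Lambda)$ are classes of effective divisors.

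Let $\Lambda_A$ be the pull-back of $\Lambda$ under $C\ra G_{\delta-1}$, $x\mapsto A+x$. We claim:
\begin{equation}\label{degree}
\text{if $\Lambda_A$ moves by $-m$, with $m=1$ or $3$, then }\deg\Lambda_A=mg+O(1).
\end{equation}
Write $c_1(\Lambda)=a+kh$ with $a\in H^2(JC,\QQ)$. On $C\times G_\delta$ the class $h$ pulls back to $h+2[p_0]$. The class $a$ is determined by the component of its pull-back in $H^1\otimes H^1$, that is, by the motion of $\Lambda_A$. The restriction of a theta bundle moves by $-1$, so $a=m\theta$ and $\deg\Lambda_A=mg+2k$. Intersecting the two effective classes with a power of $\theta$, we see from Proposition \ref{G}(3) that $k$ is bounded. This proves \eqref{degree}.

On the curve $A+C$ the complex $d$ is quasi-isomorphic to the transposed evaluation map
$$
E\otimes M^{-1}(-p_0)\lra W^*\otimes\cO_C(-p_0).
$$
Hence $\Lambda_A=M+p_0-\eps_A+Z$, where $Z$ is the divisor of zeros of $\Lambda^{-1}\ra K^0$ on this curve. The minors of $d$ of size $\operatorname{rk}K^0-1$ are coordinates of vectors in $\Ker d$, so they vanish along $Z$. By the invariance of Fitting ideals, so do the $2\times2$ minors of the evaluation map. These are sections of $R=2M+\eps_A$, and they are not all proportional because $\dim W\geq3$. Thus
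$$
h^0(R-Z)\geq2,\qquad R-Z=3M+p_0-\Lambda_A .
$$

If $R-Z$ were constant, it would be bounded by \eqref{degree} with $m=3$, which is impossible. So its degree is at least $g-O(1)$. With $j=-\deg\eps_A$ this means
$$
j+\deg Z\leq g+O(1).
$$
If the class of $Z$ is not constant, then $\deg Z\geq g-O(1)$ and $j$ is bounded. Otherwise $R$ is not constant, so $\eps_A$ moves by some $\beta\neq2$. If $\beta=0$, then $j$ is bounded by \eqref{degree} with $m=1$. If $\beta\neq0$, Lemma \ref{raynaud} gives $j\geq g-O(1)$.
\end{proof}

\section{Theta divisors containing $W^1_{g-1}$}

We keep the notation of Section 4 and assume in addition that
\begin{equation}\label{hyp}
h^0(E\otimes N)>0\quad\text{for all }N\in W^1_{g-1}.
\end{equation}
We treat the cases $c_\delta=0$ and $c_\delta>0$ in turn.

\begin{prop}\label{zero}
Suppose $\delta\geq16$ and $c_\delta=0$. Then $E^*$ has a bounded subbundle $F$ of rank $r=1$ or $2$ with $h^0(F\otimes M)>r\delta$.
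\end{prop}

\begin{proof}
\emph{Step 1: such a subbundle is automatically bounded.} For $r=1$ this is Proposition \ref{subpencil}. For $r=2$ we may assume that $F=F_A$ is as in the second case of Lemma \ref{large}(2).

Let $\delta_1\leq\delta$ be minimal with $c_{\delta_1}=0$. By \eqref{hyp}, $\delta_1\geq1$. For general $A_1\in G_{\delta_1}$, the space $H^0(E^*\otimes(K-A_1))$ has dimension $3\delta_1$. It does not span $E^*$, since $c_{\delta_1-1}>0$. Let $A_1$ tend to $A+D$, with $D$ general of degree $\delta-\delta_1$. The limit of this space consists of sections in $W$ vanishing on $D$. Now $W/H^0(F_A\otimes M)$ is a space of at most $\delta-1$ sections of a line bundle. So the limit meets $H^0(F_A\otimes M)$ in dimension at least $2\delta_1+1$, and this intersection spans $F_A$.

Consequently Lemma \ref{class} applies to $\delta_1$ and yields line subbundles $\eps'_{A_1}\subset E$. Their limit is a subsheaf $\eps_A(-Z')$ of $\eps_A$, with $Z'$ effective. If $\eps'$ is bounded, so is $\eps_A$. Otherwise $\eps'$ has degree $-g+O(1)$ and moves by an endomorphism different from that of $\eps_A$. Then the class of $Z'$ varies with $A$, so $\deg Z'\geq g-O(1)$. Again $\eps_A$ is bounded.

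From now on we suppose that no $F$ as in the statement exists, bounded or not, and derive a contradiction.

\smallskip
\emph{Step 2: imposing general points.} For a general effective divisor $D$ of degree $i$, let $W(-D)=H^0(E^*\otimes M(-D))$. Denote its dimension by $w_i$ and its span by $F_D$. The rank of $F_D$ is $r_i=w_i-w_{i+1}$, which does not increase with $i$. We have $w_0=3\delta$, and $w_\delta>0$ by \eqref{hyp}. Hence $2\geq r_{\delta-1}\geq r_\delta\geq1$.

If $F_D$ were independent of $D$ for $i=\delta-1$ or $i=\delta$, we would have $h^0(F_D\otimes M)=w_i+ir_i>r_i\delta$. So in these two degrees $F_D$ varies with $D$, and by symmetry with each point of $D$. But $r_i=r_{i+1}$ implies $F_D=F_{D+x}=F_{D+x-y}$ for $y\in D$. Therefore
$$
(r_{\delta-1},r_\delta,r_{\delta+1})=(2,1,0),\qquad w_\delta=1,\qquad w_i=3(\delta-i)\ \text{ for }i<\delta .
$$
In Steps 2 and 3, the letters $D,D',D''$ stand for general divisors of degrees $\delta,\delta-1,\delta-2$. Let $v_D$ generate $W(-D)$.

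Consider the map $x\mapsto[v_{D'+x}]\in\PP(W(-D'))=\PP^2$. If its image lay in a line, the corresponding sections would span a line subbundle, and $F_{D'+x}$ would not depend on $x$. So the map is given by a base point free net $U_{D'}$ in a line bundle $R_{D'}$. The sheaf generated by $W(-D')$ is the pull-back of $T_{\PP^2}(-1)$.

This net is birational. Otherwise it would factor through $\PP^1$, as $JC$ is simple. The pull-back of $T_{\PP^2}(-1)$ to that $\PP^1$ has at least $4$ sections, whereas $w_{\delta-1}=3$.

Since $w_{\delta-1}=3$, we have $c_1=0$, and Lemma \ref{class} applies on $G_1$. The subbundle $\eps'$ it yields is not bounded, for then it would be constant, and so would $F_{D'}$. Hence the determinant $2(K-A_1)+\eps'_{A_1}$ has degree $g+O(1)$ and moves by an isogeny. At $A_1=A+D'$ it specializes to $R_{D'}$ plus an effective divisor. If $R_{D'}$ did not vary with $A$, this divisor would have degree $\geq g-O(1)$, and the net would be bounded. So $R_{D'}$ has degree $g+O(1)$ and moves with $A$ by an isogeny.

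\smallskip
\emph{Step 3: a second net.} Fix $A$, $D''$ and a general point $z$. For $y\in C$ let $l_y$ be the line defined by $F_{D''+y}$ in the plane $\PP(E^*_z)$. It varies with $y$, and
$$
[v_{D''+x+y}(z)]=l_x\cap l_y .
$$
As a function of $x$, the left side is the projection of the net $U_{D''+y}$ from $z$. In particular it is not constant. So $x\mapsto l_x$ is given by a net $U^z$, and
\begin{equation}\label{pencils}
\text{$U^z$ projected from $y$ and $U_{D''+y}$ projected from $z$ give the same pencil.}
\end{equation}

We claim that $U^z$ is birational. If not, the normalization of its image is rational, and $C$ maps to it by a pencil of class $\Phi_z$. By \eqref{pencils}, $R_{D''+y}-z=\nu\Phi_z$ for an integer $\nu>0$. Thus $R=R_{D'}$ is independent of $y$, and so of $D'$. Letting $z$ vary shows that the identity of $JC$ is divisible by $\nu$. So $\nu=1$, the image of $U^z$ is a conic, and $U^z$ has class $2(R-z)$.

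The evaluation of $W(-D'')$ at $y$ and $z$ is a $6\times6$ matrix of corank $1$. Consider its $5\times5$ minors which contain the three rows belonging to $y$. As functions of $y$ they are sections of $3M-3D''$. Up to a common factor they are the coordinates of $l_y\otimes v_{D''+z+y}$. Hence
$$
3M-3D''-2(R-z)-R
$$
is effective, and it is bounded. Letting one point of $D''$ vary, we get a bounded pencil, which is impossible. This proves the claim.

By \eqref{pencils}, $R_{D''+y}+y$ is now independent of $y$. So $R_{D'}=H-D'$ for a line bundle $H$ depending only on $A$. By Step 2 and Proposition \ref{subpencil}, applied to $\cO_C$,
\begin{equation}\label{base}
\deg H=g+O(1),\ \text{ and every pencil in $|H|$ has a bounded base divisor.}
\end{equation}
Regard all the nets as subspaces of $H^0(H)$. Then \eqref{pencils} reads $U_{D''+y}(-z)=U^z(-y)$. Imposing a further point $y'$ and letting $z$ vary gives
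$$
U_{D''+y}(-y')=U_{D''+y'}(-y).
$$
So the spaces $U_{D''+y}$ meet pairwise in hyperplanes, and these hyperplanes vary. Hence they lie in a $4$-dimensional space $U_{D''}$ with $U_{D''}(-y)=U_{D''+y}$. The argument can be repeated to remove further points.

\smallskip
\emph{Step 4: a presentation of $W$.} Fix a general divisor $D_0$ of degree $\delta-4$, and put $W_0=W(-D_0)$ and $U=U_{D_0}$. These spaces have dimensions $12$ and $6$. We regard the points of $C$ as points of $\PP(U^*)$, which they span.

For $T\in C^{(4)}$ consider the rational map $T\mapsto[v_{D_0+T}]$. On a general curve $T'+C$ it is given by the net $U(-T')$ in $H-D_0-T'$. Its coordinates are therefore sections of the determinant of the tautological bundle of $H-D_0$, that is, elements of $\bigwedge^4H^0(H-D_0)$. Their contractions with three general points lie in $U$. So they belong to $\bigwedge^4U\simeq\bigwedge^2U^*$. We obtain a linear map
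$$
\pi:\textstyle\bigwedge^2U\lra W_0,\qquad\pi\big(\bigwedge^2U(-T)\big)=\CC\,v_{D_0+T}.
$$

For general $y$ we have $\pi(\bigwedge^2U(-y))=W_0(-y)$. Indeed, the sections $v$ which vanish on a given $D'$ generate $W(-D')$. Those vanishing on $D''$ span $E^*$, so each point removed adds three dimensions.

Two consequences follow. First, there is a nonzero $b_y\in\bigwedge^2U(-y)\cap\Ker\pi$, unique up to a scalar. Second, the value of $\pi(b)$ at a general point $z$ depends only on the contraction $\iota_zb\in U(-z)$. The resulting map $U(-z)\ra E^*_z$ is surjective, even on $U(-y-z)$.

\smallskip
\emph{Step 5: the contradiction.} Suppose $\Ker\pi$ contains a nonzero $u_1\wedge u_2$. Then $u_2\,\pi(u_1\wedge u)=u_1\,\pi(u_2\wedge u)$ for all $u\in U$. The values of $\pi(u_1\wedge u)$ fill a general fibre, so $E^*\otimes M$ has infinitely many subpencils. This contradicts Proposition \ref{subpencil} and Lemma \ref{three}.

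So $\Ker\pi$ contains no decomposable vector, and $b_y$ has rank $4$. Let $U_y'\subset U(-y)$ be its $4$-dimensional support. It defines a morphism $C\ra\PP^3$, of degree $g-O(1)$ by \eqref{base}. The kernel of $U(-y-z)\ra E^*_z$ is generated by $\iota_zb_y$. Hence the sheaf generated by $\pi(\bigwedge^2U'_y)$ is the pull-back of the quotient of $\Omega_{\PP^3}(2)$ by its nowhere vanishing section $b_y$. This quotient has rank $2$ and determinant $\cO(2)$. So $\pi(\bigwedge^2U'_y)$ spans a bounded subbundle $\eps^\perp\subset E^*$, which is independent of $y$ by Lemma \ref{three}.

For general $z$, the fibre of $\eps$ defines a nonzero form $z\wedge\xi_z$ on $\bigwedge^2U$ which vanishes on $\bigwedge^2U'_y$. In other words, the line $\langle z,\xi_z\rangle$ in $\PP(U^*)=\PP^5$ meets the line $(U'_y)^\perp$, which passes through $y$. Since $C$ lies in no $\PP^3$, no two lines of the first family are skew. They are not coplanar, so they have a common point $\xi$. For the same reason the lines $(U'_y)^\perp$ pass through $\xi$.

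Thus $b_y\in\bigwedge^2U'$ for the fixed $5$-dimensional space $U'=\Ker\xi$. As $\iota_yb_y=0$, the element $b_y\wedge b_y\in\bigwedge^4U'\simeq U'^*$ is proportional to evaluation at $y$. The map $y\mapsto[b_y]$ extends to a morphism $C\ra\PP(\Ker\pi)$, given by a line bundle $\Phi$, and $b\wedge b$ vanishes nowhere on $\PP(\Ker\pi)$. So the moving part of $U'$ has class $2\Phi$, and $h^0(\Phi)\geq2$. By \eqref{base}, $\Phi$ is bounded. This is the desired contradiction.
\end{proof}

\begin{prop}\label{positive}
Suppose $\delta\geq16$, $c_\delta=c_{\delta-1}>0$ and $W$ spans $E^*$. Then $H^0(E\otimes A)$ spans a bounded line subbundle of $E$.
\end{prop}

\begin{proof}
Write a nonzero section as $e=s_1\psi_1+s_2\psi_2$, according to Lemma \ref{linear}. For every nonzero $\psi\in\Psi$ the subbundle $\psi^\perp$ is large, since $h^0(M)=\delta+2$.

Suppose $\psi_1$ and $\psi_2$ are generically independent. Then $\psi_1^\perp\cap\psi_2^\perp$ gives a subpencil of $E^*\otimes M$, so it is bounded. By Lemma \ref{large}(1), the infinitely many subbundles $(\psi_1+t\psi_2)^\perp$, $t\in\CC$, are all bounded. This contradicts Lemma \ref{three}.

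Hence $e^\perp$ is large, and it is bounded by Lemma \ref{large}(3). So every section lies in one of three line subbundles. Therefore all sections lie in the same one.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{welters}
There is an absolute constant $\kappa_0$ with the following property. Suppose $JC$ is simple and $\Cliff(C)\geq\kappa_0$. If $L\in P\setminus J_0$ and $E=f_*L$ satisfies \eqref{hyp}, then $E$ or $E^*$ contains $\cO_C(-p)$ for some point $p\in C$.
\end{thm}

\begin{proof}
We first show that $E$ has a bounded line subbundle. Suppose not. Then neither $E$ nor $E^*$ has a bounded proper subbundle, and neither $E\otimes A$ nor $E^*\otimes M$ has a subpencil. Let $16\leq\delta\leq72$. By Proposition \ref{zero} there is a nonzero $e\in H^0(E\otimes A)$. By \eqref{conormal}, the space $W_e=H^0(e^\perp\otimes M)$ has dimension at least $\delta+c_\delta-4$, so it spans $e^\perp$. By Lemma \ref{large}(3), $W_e\neq W$. So $W$ spans $E^*$.

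Lemma \ref{linear} and Proposition \ref{positive} now show that $c_\delta$ increases strictly. For $\delta=72$ we get $c=c_\delta\geq57$. The space $H^0(E\otimes A)/\CC e$, of dimension $c-1$, parametrizes linear maps $W_e\ra H^0(A)\otimes H^0(M)$. The maps with kernel of dimension $\geq2$ form a cone of codimension at most $\max\{0,2(\delta+10-c)\}<c-1$. So there is a section $e'\notin\CC e$ which annihilates two independent elements of $W_e$. Either $e$ and $e'$ give a subpencil of $E\otimes A$, or $e^\perp\cap e'^\perp$ gives a subpencil of $E^*\otimes M$. This is a contradiction.

By Lemma \ref{three}, $E$ has exactly three bounded line subbundles $\eps$. Let $\cG$ be $E$ or one of the three quotients $E/\eps$. It contains a sum of bounded line bundles with bounded colength, and so it is also contained in such a sum. Hence, for $\delta$ beyond a bounded value, $H^0(\cG^*\otimes M)$ spans $\cG^*$. Moreover $c_\delta(\cG)$ is then non-decreasing, and bounded independently of $\delta$ by Corollary \ref{h0}. Choose a bounded $\delta\geq16$ such that $c_\delta(\cG)=c_{\delta-1}(\cG)$ for all four bundles, and large compared with the degrees of the bounded subbundles of $E$ and $E^*$.

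If $c_\delta>0$, Proposition \ref{positive} gives a bounded $\eps\subset E$ with $c_\delta(\eps)>0$. Its degree is negative, so $\eps=\cO_C(-p)$ by Lemma \ref{line}.

If $c_\delta=0$, let $F\subset E^*$ be given by Proposition \ref{zero}, and put $j=-\deg F\geq1$. By Riemann--Roch,
$$
c_\delta(F^*)\geq j+1\geq2 .
$$
If $F$ has rank $1$, Lemma \ref{line} shows that $j=1$ and that $F^*$ is effective. So $F=\cO_C(-p)$.

Finally let $F=\eps^\perp$, and apply Lemma \ref{linear} to $F^*=E/\eps$. For nonzero $\psi\in\Psi$, the line subbundle $\psi^\perp\subset F$ satisfies $h^0(\psi^\perp\otimes M)\geq\delta-1$, so it is bounded. By Lemma \ref{three}, $F$ contains at most two bounded line subbundles. Hence $E/\eps$ has at most two, and they are the saturations of $\eps\otimes\eta$ and $\eps\otimes\eta^2$. It follows that $\Psi$, and with it $H^0(F^*\otimes A)$, lies in one of them, say in $\ell\supset\eps\otimes\eta^k$.

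By Lemma \ref{line}, $j=1$ and $\ell$ is effective. The stability of $E$ gives $\deg\ell\leq0$, so $\ell=\cO_C$. Therefore the subbundle $\eps\otimes\eta^k\subset E$, of degree $-1$, is of the form $\cO_C(-p)$.
\end{proof}

\section{Injectivity of the Prym map}

We may take the constant of Theorem \ref{welters} to be an integer $\kappa_0\geq4$.

\begin{thm}\label{torelli}
Let $f:\tC\ra C$ and $f':\tC'\ra C'$ be connected \'etale cyclic triple coverings with isomorphic polarized Prym varieties. If $JC$ is simple and $\Cliff(C)\geq\kappa_0$, then the coverings are isomorphic.
\end{thm}

\begin{proof}
Let $L\in B(f)$ lie outside the finite set $P\cap J_0$. By Lemma \ref{upper} and Theorem \ref{welters}, $L^{\pm1}=\cO_{\tC}(D-f^*p)$ with $D$ effective of degree $3$. Then $\Nm D\sim3p$, so $D$ is supported on the fibre over $p$. Hence $L$ is in the image of one of the four maps $\tC\ra J\tC$,
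$$
x\mapsto\pm(2x-\sigma x-\sigma^2x),\qquad x\mapsto\pm(x-\sigma x).
$$
These maps are $\sigma$-equivariant. They are injective, since $\tC$ has no pencil of degree $\leq4$.

Let $u:P'\ra P$ be a polarized isomorphism. The $\sigma'$-equivariant map $\tC'\ra P'$, $y\mapsto2y-\sigma'y-\sigma'^2y$, is not constant, as the differences of its values generate $P'$. By Proposition \ref{lower} and Lemma \ref{intrinsic}, its composition with $u$ has image in $B(f)$. So it lifts, through one of the four maps, to a non-constant morphism $\tau:\tC'\ra\tC$ with $\tau\sigma'=\sigma^{\pm1}\tau$. Both curves have genus $3g-2$, so $\tau$ is an isomorphism.
\end{proof}

Some hypothesis on $C$ is needed. The following construction is the analogue for triple coverings of Donagi's tetragonal construction \cite{d}. For $g=4$ compare \cite{fa}.

\begin{prop}\label{trig}
Let $C$ be a general trigonal curve of genus $g\geq5$. For every connected \'etale cyclic triple covering of $C$ there is a non-isomorphic one with the same polarized Prym variety.
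\end{prop}

\begin{proof}
A general fibre of $\tC\ra\PP^1$ consists of three torsors under $\ZZ/3$. Their sum is a torsor with trivial monodromy around the branch points, so it is trivial. Hence the monodromy group of $\tC\ra\PP^1$ lies in $T\rtimes S_3$, where
$$
T=\{(a,b,c)\in(\ZZ/3)^3\mid a+b+c=0\}.
$$
This group is generated by involutions, maps onto $S_3$ and is transitive on nine points. Its intersection with $T$ is $0$, the diagonal or $T$. In the first two cases the group would be $S_3$ or $\ZZ/3\times S_3$, which is impossible. So it is $T\rtimes S_3$.

The triples with sum $0$ therefore define a connected covering $\tC_1\ra\PP^1$ of degree $9$, on which $\sigma$ acts diagonally. The local monodromies have order $2$ and act as transpositions on the three $\sigma$-orbits. So $\tC_1\ra C_1=\tC_1/\sigma$ is \'etale, and $C_1$ is trigonal of genus $g$ with the same branch points as $C$.

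The group $T$ acts trivially on the fibre of $C$ and transitively on that of $C_1$. So the two curves are not isomorphic over $\PP^1$. The trigonal pencil is unique and the branch points are general, so $C\not\simeq C_1$.

Let $I:J\tC\ra J\tC_1$ be given by the incidence of points and triples. A point $x$ lies in three triples, which together contain each point of the other two torsors once. Hence
$$
I^tI=3-(1+\sigma+\sigma^2)=(1-\sigma^{-1})(1-\sigma).
$$
So $I$ vanishes on $J_0=\Ker(1-\sigma)$. Being equivariant, it has the form $u\circ(1-\sigma)$ with a homomorphism $u:P\ra P_1$. The formula for $I^tI$ gives $u^*\Xi_1=\Xi$. The two polarizations have the same type, so $u$ is an isomorphism.
\end{proof}

\begin{cor}\label{dim}
For $g\geq5$ let $\mathcal N_g\subset\cR_g[3]$ be the set of coverings whose fibre under the Prym map contains another point. Then
$$
2g+1\leq\dim\mathcal N_g\leq2g+2\kappa_0-1 .
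$$
\end{cor}

\begin{proof}
The set $\mathcal N_g$ is constructible, and Proposition \ref{trig} gives the lower bound. A curve of Clifford index $<\kappa_0$ has gonality $\leq\kappa_0+2$ (see \cite{cm}), so these curves have at most $2g+2\kappa_0-1$ moduli. The curves with non-simple Jacobian form a countable union of subvarieties of dimension $\leq2g-2$ (see \cite{cgt}). Theorem \ref{torelli} gives the upper bound.
\end{proof}

\begin{rem}
The constant $\kappa_0$ could be extracted from the proof, but it would be far from optimal. The simplicity of $JC$ is used in Sections 4 and 5, to know that nonzero endomorphisms are isogenies and that $C$ covers no other irrational curve. We do not know whether it can be dropped, nor whether $\mathcal N_g$ lies over the trigonal locus for large $g$.
\end{rem}

\end{document}
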